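\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}

\title[SCF sequences without uniform well-posedness]{Convergence and divergence of SCF sequences without uniform well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The even and the odd terms of a self-consistent field (SCF) sequence for the Hartree-Fock equation are known to converge if the initial orbitals decay and the spectral gap above the occupied levels is bounded below along the whole sequence. We remove the decay condition and show that it suffices to have the bound at infinitely many pairs of consecutive steps, with a rate of convergence in $H^2$. For positive ions the gap may also tend to zero more slowly than every power, and the energies converge at a rate without any gap. We then show that the gap hypothesis cannot simply be dropped. For a Coulomb system with three nuclei of integer charge and four electrons we construct an SCF sequence whose gap is positive at every step, and which approaches a cycle of period four.
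\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We study $N$ spinless electrons in the field of nuclei with charges $Z_l>0$ and positions $R_l\in\mathbb R^3$. Put
$$h:=-\Delta+V,\qquad V(x):=-\sum_l\frac{Z_l}{|x-R_l|},\qquad Z:=\sum_lZ_l .$$
Functions are complex valued. The trace norm and the Hilbert-Schmidt norm are written $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\Lambda:=(1-\Delta)^{1/2}$. Let $\mathcal P$ be the set of orthogonal projections of rank $N$ in $L^2(\mathbb R^3)$ with range in $H^1(\mathbb R^3)$, with the distance given by $\|\cdot\|_2$. For an operator $X$ of finite rank with kernel $X(x,y)$ we set
$$(G(X)w)(x):=\int\frac{X(y,y)w(x)-X(x,y)w(y)}{|x-y|}\,dy .$$
If $D\in\mathcal P$, then $G(D)$ is bounded, nonnegative and $\Delta$-compact. The Fock operator $F(D):=h+G(D)$ is therefore selfadjoint on $H^2(\mathbb R^3)$, with essential spectrum $[0,\infty)$. We denote its min-max values by $\epsilon_1(D)\le\epsilon_2(D)\le\dots\le0$ and call
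$$\gamma(D):=\epsilon_{N+1}(D)-\epsilon_N(D)$$
the gap. Let $\mathcal A(D)$ be the set of projections onto the span of $N$ orthonormal eigenfunctions of $F(D)$ with the eigenvalues $\epsilon_1(D),\dots,\epsilon_N(D)$. If $D\in\mathcal A(D)$, these eigenfunctions solve the Hartree-Fock equation.

An \emph{SCF sequence} (or Roothaan sequence) is a sequence $\{D_k\}_{k\ge0}\subset\mathcal P$ with $D_{k+1}\in\mathcal A(D_k)$ for all $k$. We write $\Phi^k={}^t(\varphi_1^k,\dots,\varphi_N^k)$ for the chosen orthonormal basis of $\Ran D_k$, and $\gamma_k:=\gamma(D_k)$. The sequence is \emph{well posed} if $\gamma_k>0$ for every $k$, in which case it is determined by $D_0$. It is \emph{uniformly well posed} if $\inf_k\gamma_k>0$. We call $(P,Q)$ an \emph{Aufbau pair} if
$$Q\in\mathcal A(P),\qquad P\in\mathcal A(Q),\qquad \epsilon_N(P)<0,\qquad\epsilon_N(Q)<0 .$$

The mathematical study of SCF sequences goes back to Canc\`es and Le Bris \cite{CB}. They observed that the iteration minimizes the symmetric functional
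$$E(P,Q):=\Tr(hP)+\Tr(hQ)+\Tr(G(P)Q)$$
in each variable in turn. They introduced uniform well-posedness, derived from it the convergence of a subsequence of $\{(D_k,D_{k+1})\}$, and gave examples in which the iteration is not well defined or oscillates between two states. Levitt \cite{Le} used the \L ojasiewicz inequality to prove that $\{D_{2k}\}$ and $\{D_{2k+1}\}$ converge, with rates, for uniformly well posed sequences in a finite basis. Ashida \cite[Theorem 1.1]{As} proved their convergence in $L^2(\mathbb R^3)$, and that of the orbitals in $H^2$ up to unitary matrices. His hypotheses are uniform well-posedness and $|x|\varphi_i^0\in L^2$. Local convergence theory, as in \cite{CKL}, assumes a gap at the limit.

Uniform well-posedness is a condition on all the iterates, and one would like to do without it. We first prove convergence under much weaker conditions, one of which allows the gap to vanish.

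\begin{dfn}
We call $P\in\mathcal P$ \emph{regular} if $\epsilon_N(P)<0$ and one of the following holds: either $\gamma(P)>0$, or $X=0$ is the only selfadjoint operator with
\begin{equation}\label{invisible}
\Ran X\subset\ker(F(P)-\epsilon_N(P)),\qquad\Tr X=0,\qquad[G(X),P]=0 .
\end{equation}
\end{dfn}

The last equation in \eqref{invisible} puts infinitely many linear conditions on finitely many unknowns. For $k\ge1$ let $\omega_\theta(k):=k^{-\theta/(1-2\theta)}$ if $0<\theta<1/2$, and $\omega_{1/2}(k):=e^{-ck}$ with some $c>0$.

\begin{thm}\label{main}
Let $\{D_k\}$ be an SCF sequence that satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $\limsup_{k\to\infty}\min\{\gamma_k,\gamma_{k+1}\}>0$.
\item[(b)] $\{(D_k,D_{k+1})\}$ has a cluster point with two regular components.
\end{itemize}
Then there are an Aufbau pair $(P,Q)$, orthonormal bases $\Xi$ of $\Ran P$ and $\tilde\Xi$ of $\Ran Q$, unitary $N\times N$ matrices $A_k$, and $\theta\in(0,1/2]$ such that
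\begin{gather*}
\|D_{2k}-P\|_2+\|D_{2k+1}-Q\|_2\le C\omega_\theta(k),\\
\|A_{2k}\Phi^{2k}-\Xi\|_{H^2}+\|A_{2k+1}\Phi^{2k+1}-\tilde\Xi\|_{H^2}\le C\omega_\theta(k)
\end{gather*}
for all $k\ge1$. In case {\rm(a)} we have $\liminf_{k\to\infty}\gamma_k>0$.
\end{thm}

No decay of $\Phi^0$ is required, so case (a) contains the theorem of \cite{As}. For positive ions we can say something about every SCF sequence. Put $E_k:=E(D_k,D_{k+1})$ and
$$r(P,X):=\|\Lambda^{-1}(1-X)F(P)X\|_2,\qquad P,X\in\mathcal P .$$
The residual $r(P,X)$ vanishes exactly when $X$ commutes with $F(P)$.

\begin{thm}\label{gapfree}
Let $\{D_k\}$ be an SCF sequence with $\limsup_k\epsilon_N(D_k)<0$; this is automatic if $N<Z$. Then $\{D_k\}$ is relatively compact, every cluster point of $\{(D_k,D_{k+1})\}$ is an Aufbau pair, and there is $\theta\in(0,1/2]$ with the following properties.
\begin{itemize}
\item[(1)] $E_k$ decreases to a limit $\mu$, and for all $k\ge1$
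$$(E_k-\mu)^\theta+\sum_{i\ge k}r(D_{i+1},D_i)\le C\omega_\theta(k).$$
\item[(2)] Either $\liminf_k\gamma_k>0$, so that Theorem \ref{main} applies, or
$$\min\{\gamma_k,\gamma_{k+1}\}\le C\omega_\theta(k)^{2/3}\quad\text{for all }k\ge1.$$
\end{itemize}
In particular, Theorem \ref{main} applies if $\limsup_kk^a\min\{\gamma_k,\gamma_{k+1}\}>0$ for every $a>0$.
\end{thm}

It is natural to expect from these results that the even and the odd terms always converge, at least for well posed sequences and positive ions. This is false. We write $\overline Q$ for the projection with the complex conjugate kernel.

\begin{thm}\label{counter}
Let $N=4$. There are three collinear nuclei with integer charges, $Z>N$, an Aufbau pair $(P,Q)$ with $\|Q-\overline Q\|_2=\sqrt2$, and a well posed SCF sequence with $\varphi_i^0\in H^2$ and $|x|\varphi_i^0\in L^2$, such that
$$D_{2k}\to P,\qquad D_{4k+1}\to Q,\qquad D_{4k+3}\to\overline Q .$$
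Moreover, there are $c,C>0$ and $\vartheta\in(0,1)$ such that for all $k\ge0$
$$c\vartheta^k\le\gamma_{2k}\le C\vartheta^k,\qquad\gamma_{2k+1}\ge c .$$
\end{thm}

\begin{rem}
(a) The sequence in Theorem \ref{counter} satisfies all the hypotheses of \cite[Theorem 1.1]{As} except the uniformity of the gap. There is never a choice to make, so no rule for breaking ties can restore convergence. The example also shows that Theorem \ref{main} fails if the minimum in (a) is replaced by the maximum, or if only one component in (b) is required to be regular.

(b) If $N\le Z$ and $P$ minimizes the Hartree-Fock functional $\frac12E(P,P)$, then $\mathcal A(P)=\{P\}$ and $\gamma(P)>0$ by \cite{LS,Li,BLLS}. If such a $P$ is a cluster point of an SCF sequence, then $(P,P)$ is a cluster point of $\{(D_k,D_{k+1})\}$. By Theorem \ref{main} the whole sequence converges to $P$.

(c) Some questions remain open. When $\theta<1/2$ we do not decide what happens if the gaps close faster than $\omega_\theta(k)^{2/3}$ but not exponentially. Our example uses complex orbitals and an axis of symmetry, and $Q$ and $\overline Q$ have the same density. We do not know whether divergence occurs for real orbitals, for noncollinear nuclei, or for the densities.
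\end{rem}

The proofs of Theorems \ref{main} and \ref{gapfree} follow the \L ojasiewicz strategy of \cite{Le,As}, and the rates have the form found in \cite{Le}. Assuming a gap at only one cluster point is an idea used by Xu \cite{Xu} for an alternating eigenvector iteration in finite dimensions. In \cite{Le,As} the gradient of $E$ is bounded by $\|D_{k+2}-D_k\|_2$, and the gap is needed to compare this with the decrease of $E$. We bound the gradient in $H^{-1}$ by the decrease of $E$ directly, which needs no gap. A move inside a degenerate eigenspace is then detected one step later, unless it solves \eqref{invisible}.

The example rests on a solution of \eqref{invisible}. Axially symmetric orbitals do not distinguish an electron of angular momentum $1$ from its complex conjugate. A small perturbation of these orbitals lifts the degeneracy, and we show that two steps of the iteration can turn it into a smaller perturbation that lifts the degeneracy the other way.

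Section \ref{secapp} contains the descent and compactness estimates, and Section \ref{secloj} the \L ojasiewicz inequality. The molecule is constructed in Section \ref{secmol}, and the linearized iteration for it is analyzed in Section \ref{seclin}. The theorems are proved in Section \ref{secproof}.

\section{Approach of SCF sequences to Aufbau pairs}\label{secapp}

For an SCF sequence and $k\ge1$ put
$$d_k:=E_{k-1}-E_k=\Tr F(D_k)(D_{k-1}-D_{k+1})\ge0 .$$
Since $E\ge2N\inf\sigma(h)$, the limit $\mu:=\lim E_k$ is finite and $d_k\to0$. We set $e_k:=E_k-\mu$. The first aim of this section is the following lemma.

\begin{lem}\label{app}
Let $\{D_k\}$ be an SCF sequence.
\begin{itemize}
\item[(1)] A cluster point $(P,Q)$ of $\{(D_k,D_{k+1})\}$ with $\epsilon_N(P),\epsilon_N(Q)<0$ is an Aufbau pair, and $E(P,Q)=\mu$.
\item[(2)] Under condition {\rm(a)} of Theorem \ref{main} there is a cluster point with $\gamma(P)>0$ and $\gamma(Q)>0$.
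\item[(3)] If $\limsup_k\epsilon_N(D_k)<0$, then $\{D_k\}$ is relatively compact. This hypothesis holds if $N<Z$.
\end{itemize}
\end{lem}

We start with some uniform bounds. The Hardy inequality, applied to each term of a singular value decomposition of $X$, gives
\begin{equation}\label{hardy}
\|G(X)w\|\le4\|X\|_1\|\nabla w\| .
\end{equation}
It also shows that $G(X)$ is bounded on $L^2$, with norm at most $C\|\Lambda X\|_2$, for selfadjoint $X$ of a given finite rank. By \eqref{hardy}, the graph norm and the form norm of $F(D)$ are equivalent to the $H^2$ and $H^1$ norms, uniformly in $D\in\mathcal P$. The min-max principle and \eqref{hardy} yield
\begin{equation}\label{lip}
|\epsilon_i(D)-\epsilon_i(D')|\le C\|D-D'\|_2 .
\end{equation}
By the Riesz formula, the spectral projection of $F(D)$ for an isolated group of eigenvalues is locally Lipschitz in $D$ as an operator from $L^2$ to $H^2$. Since $\inf\sigma(h)\le\epsilon_i(D)\le0$, every SCF sequence satisfies
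\begin{equation}\label{H2}
\sup_{k\ge1}\|\Lambda^2D_k\|_2<\infty .
\end{equation}
By interpolation, a subsequence that converges in $\|\cdot\|_2$ also converges in $\|\Lambda\cdot\|_2$.

\begin{lem}\label{descent}
Let $Q\in\mathcal A(P)$, $X\in\mathcal P$ and $d:=\Tr F(P)(X-Q)$. Then
\begin{equation}\label{ident}
d=\big\||F(P)-\nu|^{1/2}(X-Q)\big\|_2^2\quad\text{for all }\nu\in[\epsilon_N(P),\epsilon_{N+1}(P)].
\end{equation}
Moreover, $\gamma(P)\|X-Q\|_2^2\le2d$ and $r(P,X)\le C\|\Lambda X\|_2\,d^{1/2}$, with $C$ independent of $P$, $Q$ and $X$.
\end{lem}

\begin{proof}
Write $F=F(P)$ and $Y=X-Q$. The well-known identity \eqref{ident} follows from $\Tr Y=0$ and
$$|F-\nu|=(F-\nu)(1-2Q),\qquad Y^2=(1-Q)Y(1-Q)-QYQ .$$
Taking the midpoint for $\nu$ gives the first inequality. As $Q$ commutes with $F$,
$$(1-X)FX=[F,X]X=(F-\nu)YX-Y(F-\nu)X .$$
Both terms contain the factor $|F-\nu|^{1/2}Y$ or its adjoint. The second inequality follows because $\Lambda^{-1}|F-\nu|^{1/2}$ is uniformly bounded and $\||F-\nu|^{1/2}X\|\le C\|\Lambda X\|_2$.
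\end{proof}

For an SCF sequence and $k\ge2$ we obtain
\begin{equation}\label{basic}
\gamma_k\|D_{k+1}-D_{k-1}\|_2^2\le2d_k,\qquad r(D_k,D_{k-1})\le Cd_k^{1/2},\qquad r(D_{k-1},D_k)=0 .
\end{equation}

The next lemma is a variant of the weighted estimate in \cite{As}. Here no weight falls on the previous iterate.

\begin{lem}\label{moment}
For $\nu>0$ there is $C_\nu$ such that $\||x|\varphi\|\le C_\nu$ whenever $P\in\mathcal P$, $F(P)\varphi=\epsilon\varphi$, $\|\varphi\|=1$ and $\epsilon\le-\nu$. Hence the union of the sets $\mathcal A(P)$ with $\epsilon_N(P)\le-\nu$ is relatively compact in $\mathcal P$.
\end{lem}

\begin{proof}
Let $\chi:=\min\{|x|,n\}$. Pairing the equation with $\chi^2\varphi$ gives
$$\langle\chi\varphi,(F(P)-\epsilon)\chi\varphi\rangle=\|(\nabla\chi)\varphi\|^2-\operatorname{Re}\langle\chi\varphi,[\chi,G(P)]\varphi\rangle .$$
The kernel of $[\chi,G(P)]$ is bounded in modulus by $|P(x,y)|$, so the right-hand side is at most $1+\sqrt N\|\chi\varphi\|$. We have $\chi|V|\le C(1+|V|)$ and $\|V\varphi\|\le C$, so the left-hand side is at least $\nu\|\chi\varphi\|^2-C\|\chi\varphi\|$. Thus $\|\chi\varphi\|\le C_\nu$, and we let $n\to\infty$. Compactness follows from this bound, the uniform $H^2$ bound and Rellich's theorem.
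\end{proof}

\begin{proof}[Proof of Lemma \ref{app}]
(1) By \eqref{hardy}--\eqref{H2} we may pass to the limit in $E_k\to\mu$ and in
$$\Tr F(D_k)D_{k+1}=\sum_{i\le N}\epsilon_i(D_k),\qquad\Tr F(D_{k+1})D_k=\sum_{i\le N}\epsilon_i(D_{k+1})+d_{k+1}.$$
Since $\mathcal A(P)$ and $\mathcal A(Q)$ are not empty, Lemma \ref{descent} gives $r(P,Q)=r(Q,P)=0$. Thus $\Ran Q$ is spanned by eigenfunctions of $F(P)$ whose eigenvalues have the least possible sum. This means $Q\in\mathcal A(P)$, and likewise $P\in\mathcal A(Q)$.

(2) Suppose $\gamma_k,\gamma_{k+1}\ge\nu>0$ along a subsequence. Then $\epsilon_N(D_k),\epsilon_N(D_{k+1})\le-\nu$, so $D_{k+1}$ and $D_{k+2}$ stay in a compact set by Lemma \ref{moment}. By \eqref{basic}, $\|D_{k+2}-D_k\|_2\to0$ along this subsequence. Hence $(D_k,D_{k+1})$ has a cluster point, and its gaps are at least $\nu$ by \eqref{lip}.

(3) The first assertion follows from Lemma \ref{moment}. For the second we use an argument from \cite{Li}. Take an $N$-dimensional space of smooth radial functions supported in $1<|x|<2$, and dilate it by $t>\max_l|R_l|$. Dropping the exchange term and using Newton's theorem, we get $\epsilon_N(P)\le Ct^{-2}-(Z-N)/(2t)$ for all $P$. This is negative for large $t$.
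\end{proof}

Near a regular projection there is a substitute for the first inequality in \eqref{basic}.

\begin{lem}\label{regular}
Let $\{D_k\}$ be an SCF sequence and let $P$ be regular. If $k\ge2$ and $\delta:=\|D_k-P\|_2$ is small enough, then
$$\|D_{k+1}-D_{k-1}\|_2\le C(d_k^{1/2}+d_{k+1}^{1/2}).$$
\end{lem}

\begin{proof}
If $\gamma(P)>0$, use \eqref{lip} and \eqref{basic}. Otherwise let $\Pi$ be the projection onto $\ker(F(P)-\epsilon_N(P))$, which has finite rank. Let $\Pi_k$ be the spectral projection of $F(D_k)$ for a small fixed interval around $\epsilon_N(P)$. Then $\|\Pi_k-\Pi\|\le C\delta$ and $|F(D_k)-\epsilon_N(D_k)|\ge c(1-\Pi_k)$. Put $Y:=D_{k+1}-D_{k-1}$, and let $X$ be the traceless part of $\Pi Y\Pi$ on $\Ran\Pi$. Since $Y$ is traceless and has rank at most $2N$, \eqref{ident} gives
\begin{equation}\label{YX}
\|Y-X\|_1\le C\|(1-\Pi)Y\|_2\le Cd_k^{1/2}+C\delta\|Y\|_2 .
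\end{equation}
As $F(D_{k-1})$ commutes with $D_k$, we have
$$\|\Lambda^{-1}(1-D_k)G(Y)D_k\|_2=r(D_{k+1},D_k)\le Cd_{k+1}^{1/2}.$$
By regularity, $X\mapsto(1-P)G(X)P$ is injective on the finite-dimensional space of traceless selfadjoint operators on $\Ran\Pi$. On this space $\|G(X)\|\le C\|X\|_2$. Using \eqref{hardy} and \eqref{H2} we find
$$c\|X\|_2\le\|\Lambda^{-1}(1-P)G(X)P\|_2\le Cd_{k+1}^{1/2}+C\|Y-X\|_1+C\delta\|X\|_2 .$$
For small $\delta$ this and \eqref{YX} prove the lemma.
\end{proof}

\section{\L ojasiewicz inequality}\label{secloj}

In this section we prove the following lemma, in which no gap is assumed.

\begin{lem}\label{loj}
Let $\{D_k\}$ be an SCF sequence and $(P,Q)$ an Aufbau pair with $E(P,Q)=\mu$. There are $\theta\in(0,1/2]$ and $C$ such that, if $k\ge2$ and $(D_{k-1},D_k)$ is close enough to $(P,Q)$ or to $(Q,P)$, then
\begin{equation}\label{lojseq}
e_{k-1}^{1-\theta}\le Cd_k^{1/2},\qquad d_k^{1/2}\le C(e_{k-1}^\theta-e_k^\theta).
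\end{equation}
\end{lem}

We use the \L ojasiewicz-Simon inequality in the following form.

\begin{lem}[{\cite[Theorem 1]{FM}}]\label{LS}
Let $f$ be real-analytic near $0$ in a real Hilbert space $\mathcal H$. Suppose that $f'(0)=0$ and that $f''(0):\mathcal H\to\mathcal H^*$ is Fredholm of index zero. Then $|f(w)-f(0)|^{1-\theta}\le C\|f'(w)\|_{\mathcal H^*}$ near $0$, for some $\theta\in(0,1/2]$ and $C$.
\end{lem}

We introduce coordinates near an Aufbau pair $(P,Q)$; they are needed again in Section \ref{seclin}. Choose orthonormal bases $(\varphi_i)$ of $\Ran P$ and $(\psi_i)$ of $\Ran Q$ with
$$F(Q)\varphi_i=\epsilon_i\varphi_i,\qquad F(P)\psi_i=\epsilon_i'\psi_i .$$
Let $\mathcal X:=(H^1\cap\ker P)^N$ and $\mathcal Y:=(H^1\cap\ker Q)^N$, regarded as real Hilbert spaces, and write $(u,u'):=\operatorname{Re}\sum_i\langle u_i,u_i'\rangle$ for the $L^2$ pairing. For $u\in\mathcal X$ let $P(u)$ be the projection onto the span of the functions $\varphi_i+u_i$. Define $Q(v)$ for $v\in\mathcal Y$ in the same way. These maps are charts for the distance $\|\Lambda\cdot\|_2$, and
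\begin{gather*}
P(u)=P+\dot P(u)+\sum_i\op{u_i}{u_i}-\sum_{i,j}\langle u_i,u_j\rangle\op{\varphi_i}{\varphi_j}+O(\|u\|_{\mathcal X}^3),\\
\dot P(u):=\sum_i\big(\op{u_i}{\varphi_i}+\op{\varphi_i}{u_i}\big).
\end{gather*}
The function $f(u,v):=E(P(u),Q(v))$ is real-analytic, since it is built from bounded multilinear forms and inverses of Gram matrices. Up to terms of third order it equals $E(P,Q)+f_2(u,v)$, where
\begin{equation}\label{f2}
f_2(u,v):=(u,\sA u)+(v,\sC v)+2(v,\sB u)
\end{equation}
and
\begin{align*}
(\sA u)_i&=(F(Q)-\epsilon_i)u_i,&(\sB u)_i&=(1-Q)G(\dot P(u))\psi_i,\\
(\sC v)_i&=(F(P)-\epsilon_i')v_i,&(\sB^*v)_i&=(1-P)G(\dot Q(v))\varphi_i .
\end{align*}
Put $P'=P(u)$ and $Q'=Q(v)$. A tangent vector $T$ at $P'$ is off-diagonal with respect to $P'$, and the derivative of $E(\cdot,Q')$ along $T$ is $2\operatorname{Re}\Tr(T(1-P')F(Q')P')$. Hence near $0$
\begin{equation}\label{grad}
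\|\partial_uf\|_{\mathcal X^*}\le Cr(Q',P'),\qquad\|\partial_vf\|_{\mathcal Y^*}\le Cr(P',Q'),
\end{equation}
and each partial derivative vanishes exactly when the corresponding residual does.

\begin{proof}[Proof of Lemma \ref{loj}]
Since $\epsilon_i<0$, the form $\sum_i\langle u_i,(-\Delta-\epsilon_i)u_i\rangle$ is coercive on $\mathcal X$. The forms of $V$ and $G(Q)$ are compact on $H^1$. Thus $\sA:\mathcal X\to\mathcal X^*$ is Fredholm of index zero, and so is $\sC$. Write $U[w]:=|\cdot|^{-1}*w$. The function $G(\dot P(u))\psi_j$ is a sum of terms
$$\psi_jU[\overline{\varphi_i}u_i],\qquad\psi_jU[\varphi_i\overline{u_i}],\qquad-\varphi_iU[\psi_j\overline{u_i}],\qquad-u_iU[\overline{\varphi_i}\psi_j].$$
By the Hardy inequality the first three are Hilbert-Schmidt operators applied to $u_i$ or $\overline{u_i}$. The last is multiplication by a bounded function that vanishes at infinity. Hence $\sB$ is compact from $H^1$ to $L^2$, and Lemma \ref{LS} applies to $f$.

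By \eqref{H2}, the pairs in the statement are close to $(P,Q)$ or $(Q,P)$ in $\|\Lambda\cdot\|_2$. The first inequality in \eqref{lojseq} now follows from \eqref{grad}, \eqref{basic} and the symmetry of $E$. If $e_{k-1}=0$, then $d_k=0$ and the second is trivial. Otherwise concavity gives
$$e_{k-1}^\theta-e_k^\theta\ge\theta e_{k-1}^{\theta-1}d_k\ge cd_k^{1/2}.\qedhere$$
\end{proof}

If \eqref{lojseq} holds for all large $k$, then
\begin{equation}\label{rate}
\sum_{i>k}d_i^{1/2}\le Ce_k^\theta\quad\text{for large }k,\qquad e_k^\theta\le C\omega_\theta(k).
\end{equation}
Indeed, the first bound is a telescoping sum, and for the second we have $e_{k-1}-e_k\ge ce_{k-1}^{2-2\theta}$. For $\theta=1/2$ this gives geometric decay. For $\theta<1/2$, convexity gives $e_k^{2\theta-1}-e_{k-1}^{2\theta-1}\ge(1-2\theta)c$ as long as $e_k>0$.

\section{A molecule with a degenerate Aufbau pair}\label{secmol}

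In this section and the next, $N=4$ and $\ell$ is a large integer. Constants and remainder terms are uniform in $\ell$.

Let $s_1,s_2,p_0,p_+,p_-$ be the normalized $1s$, $2s$ and $2p$ eigenfunctions of $-\Delta-2/|x|$. The first has the eigenvalue $-1$ and the others have $-1/4$. We take $s_1$ and $s_2$ real, and $p_0$, $p_\pm$ positive multiples of $x_3e^{-|x|/2}$, $(x_1\pm ix_2)e^{-|x|/2}$. Put $G_w:=G(\op ww)$ and $J(w,w'):=\langle w',G_ww'\rangle$, and note that $G_ww=0$. For distinct $p,p'\in\{p_0,p_+,p_-\}$, the hydrogenic Coulomb and exchange integrals (see \cite{FG}) give
\begin{gather*}
J(s_1,s_2)=\tfrac{137}{729},\qquad J(s_1,p)=\tfrac{1481}{6561},\\
J_1:=J(s_2,p)=\tfrac{17}{128},\qquad J_2:=J(p,p')=\tfrac{21}{128}.
\end{gather*}
We set $\beta:=J(s_1,p)-J(s_1,s_2)+J_1=0.1706\ldots$ and
$$\eta:=\frac1{100\ell},\qquad g:=1000\eta^3=\frac1{1000\ell^3},\qquad z:=1-\eta .$$
Define $L$ and $\epsilon_*$ by
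\begin{equation}\label{tune}
\epsilon_*=-\frac14-\frac{2z}L+gJ(s_1,s_2),\qquad-\frac{z^2}4-\frac2L-\frac z{2L}=\epsilon_*+\frac g4 .
\end{equation}
Then $(2-3z/2)/L=(1-z^2)/4+O(g)$, so $1/L=\eta+O(\eta^2)$.

Let $\mathbf n=(0,0,1)$. Our molecule has the charge $2/g=2000\ell^3$ at the origin and the charge $z/g=1000\ell^3-10\ell^2$ at each of the points $\pm gL\mathbf n$. A dilation turns its Fock operator into $g^{-2}(h'+gG(D))$, where
$$h':=-\Delta-\frac2{|x|}-\frac z{|x-L\mathbf n|}-\frac z{|x+L\mathbf n|}.$$
Positive factors and additive constants do not change $\mathcal A(D)$. From now on we therefore write
$$F(D):=g^{-1}(h'-\epsilon_*)+G(D),$$
and we define $E$ with $g^{-1}(h'-\epsilon_*)$ in place of $h$. Since $N<Z$, the sign conditions in the definition of an Aufbau pair hold automatically for the original operator.

Let $a^\pm$ be the normalized positive ground state of $-\Delta-z/|x\mp L\mathbf n|$. Put $a_e:=(a^++a^-)/\sqrt2$ and $a_o:=(a^+-a^-)/\sqrt2$. The seven functions
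\begin{equation}\label{seven}
s_1,\ s_2,\ p_0,\ p_+,\ p_-,\ a_e,\ a_o
\end{equation}
are orthonormal up to $O(e^{-cL})$. If $w$ is one of the first five and $a$ one of the last two, exponential decay gives
\begin{equation}\label{far}
\|U[wa]\|_{L^\infty}+\Big\|\frac{w(x)a(y)}{|x-y|}\Big\|_{L^2(\mathbb R^6)}=O(\eta),\qquad|\langle w,G(X)a\rangle|\le C\eta\|X\|_1 .
\end{equation}
Let $P^0$ be the projection onto the span of $s_1,s_2,a_e,a_o$, and $Q^0$ the projection onto the span of $s_1,s_2,p_0,p_+$. The following table will describe the levels of the two Fock operators.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
&s_2&p_0&p_+&p_-&a_e,a_o\\\hline
P^0&0&\beta-0.024&\beta+0.012&\beta+0.012&1/4\\
Q^0&2J_1&\beta-0.024+J_2&\beta+0.012+J_2&\beta+0.012+2J_2&1/4
\end{array}
\end{equation}
To three decimals the rows are
$$(0,\ 0.147,\ 0.183,\ 0.183,\ 0.250),\qquad(0.266,\ 0.311,\ 0.347,\ 0.511,\ 0.250).$$

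The operator $h'$ commutes with the rotations about the $x_3$ axis, with the reflection $\Sigma$ in the plane $x_3=0$, and with the antiunitary map
$$(\Theta w)(x):=\overline{w(x_1,-x_2,x_3)} .$$
We call $D$ \emph{symmetric} if it commutes with all of these; then so does $F(D)$. Each function in \eqref{seven} is $\Theta$-invariant and has a definite \emph{type}, by which we mean its angular momentum about the axis and its parity under $\Sigma$.

\begin{lem}\label{pair}
For large $\ell$ there is an Aufbau pair $(P,Q)$ of symmetric projections with the following properties.
\begin{itemize}
\item[(1)] For $D\in\{P,Q\}$ and $w$ in \eqref{seven}, $F(D)$ has a normalized $\Theta$-invariant eigenfunction $w^D$ of the same type as $w$, with $\|w^D-w\|_{H^2}=O(\eta)$.
\item[(2)] The eigenvalue of $s_1^D$ is at most $-c/g$. The other six are given up to $O(\eta)$ by the first row of \eqref{table} if $D=P$, and by the second if $D=Q$. The rest of the spectrum lies above $c/g$.
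\item[(3)] $\Ran P$ has the basis $s_1^Q,s_2^Q,a_e^Q,a_o^Q$, and $\Ran Q$ has the basis $s_1^P,s_2^P,p_0^P,p_+^P$.
\item[(4)] $\overline P=P$ and $p_-^P=\overline{p_+^P}$. In particular, $p_+^P$ and $p_-^P$ have the same eigenvalue.
\end{itemize}
\end{lem}

\begin{proof}
\noindent\textbf{Step 1.} By IMS localization \cite[Chapter 3]{CFKS}, the lowest min-max values of $h'$ converge as $\ell\to\infty$ to those of the direct sum of the three one-centre operators. These are $-1$, then $-1/4$ six times, then $-1/9$. By \eqref{hardy} the same holds for $h'+gG(D)$, uniformly in $D\in\mathcal P$. Let $\Pi$ be the spectral projection for the six eigenvalues near $-1/4$.

Near the origin, the potential of the two outer nuclei is
\begin{equation}\label{quad}
-\frac{2z}L-\frac z{L^3}(3x_3^2-|x|^2)+O(|x|^4L^{-5}).
\end{equation}
Near $\pm L\mathbf n$, the potential of the other two nuclei is $-2/L-z/(2L)+O(|x\mp L\mathbf n|L^{-2})$. By \eqref{tune}, the last six functions in \eqref{seven} therefore satisfy $\|gF(D)w\|=O(\eta^2)$, and so $\|(1-\Pi)w\|=O(\eta^2)$. For any two of them,
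$$\langle\Pi w,F(D)\Pi w'\rangle=\langle w,F(D)w'\rangle+O(\eta^4/g)=\langle w,F(D)w'\rangle+O(\eta).$$
Up to $O(\eta)$, the restriction of $F(D)$ to $\Ran\Pi$ is thus represented by the matrix with entries $\langle w,F(D)w'\rangle$, which is uniformly bounded by the next step. Also $(h'+gG(D)+1+2z/L)s_1=O(g)$, so the lowest eigenfunction is $s_1+O(g)$.

\noindent\textbf{Step 2.} Let $D$ be symmetric. The only off-diagonal entries allowed by symmetry belong to the pairs $(s_2,a_e)$ and $(p_0,a_o)$. They are $O(\eta)$ by \eqref{far}.

The expectation of $3x_3^2-|x|^2$ is $0$ in $s_2$, $24$ in $p_0$ and $-12$ in $p_\pm$, and $zL^{-3}/g=10^{-3}+O(\eta)$. Hence the quadratic term in \eqref{quad} contributes $0$, $-0.024$ and $0.012$ to the corresponding diagonal entries, up to $O(\eta)$. By Newton's theorem and \eqref{tune}, the one-body part of the entries for $a_e$ and $a_o$ is $1/4$ up to an exponentially small error. Interactions between different centres are $O(\eta)$. It follows that for $D=P^0$ and $D=Q^0$ the diagonal entries are given by \eqref{table} up to $O(\eta)$. By \eqref{hardy} the entries are Lipschitz in $D$, uniformly in $\ell$.

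Within each type, the entries in a row of \eqref{table} are distinct. So there is $\delta>0$, independent of $\ell$, with the following property for large $\ell$. If $D$ is symmetric and within $\delta$ of $P^0$ or $Q^0$, the six eigenvalues are within $10^{-3}$ of the corresponding row. Each is simple within its type, and the normalized projection $w^D$ of $w$ onto its eigenspace satisfies $\|w^D-w\|=O(\eta)$. The function $w^D$ is $\Theta$-invariant. The elliptic estimate for $h'+gG(D)$ is uniform in $\ell$ by the Hardy inequality, and it gives $\|w^D-w\|_{H^2}=O(\eta)$.

\noindent\textbf{Step 3.} Let $D$ be symmetric and within $\delta$ of $P^0$, and suppose that $\Ran D$ consists of axially symmetric functions. On such functions $\Theta$ is complex conjugation, so $\overline D=D$. Hence $p_-^D=\overline{p_+^D}$, and these two functions have the same eigenvalue. By the first row of \eqref{table}, the projection onto the span of $s_1^D,s_2^D,p_0^D,p_+^D$ belongs to $\mathcal A(D)$. It is symmetric and within $O(\eta)$ of $Q^0$.

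If $D$ is symmetric and within $\delta$ of $Q^0$, the second row shows that $\mathcal A(D)$ consists of the projection onto the span of $s_1^D,s_2^D,a_e^D,a_o^D$. This projection is symmetric and within $O(\eta)$ of $P^0$, and its range consists of axially symmetric functions.

Starting from $D_0=P^0$ and making these choices, we obtain an SCF sequence. By Lemma \ref{app}, $\{(D_{2k},D_{2k+1})\}$ has a cluster point $(P,Q)$, which is an Aufbau pair. The properties just listed pass to the limit. Since $P$ and $Q$ are within $O(\eta)$ of $P^0$ and $Q^0$, Steps 1 and 2 give (1)--(4).
\end{proof}

\begin{rem}
By complex conjugation, $(P,\overline Q)$ is an Aufbau pair too, and $X=Q-\overline Q$ solves \eqref{invisible}. Thus $P,Q,P,\overline Q,P,Q,\dots$ is already an SCF sequence whose odd terms diverge. It is not well posed, and we still have to remove the ties.
\end{rem}

\section{The linearized iteration}\label{seclin}

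We use the coordinates of Section \ref{secloj} at the pair of Lemma \ref{pair}, with
$$(\varphi_i)=(s_1^Q,s_2^Q,a_e^Q,a_o^Q),\qquad(\psi_i)=(s_1^P,s_2^P,p_0^P,p_+^P).$$
The $\varphi_i$ are real. Hence $\sR u:=\overline u$ acts on $\mathcal X$, and $P(\sR u)=\overline{P(u)}$.

Let $\mathcal X_s\subset\mathcal X$ and $\mathcal Y_s\subset\mathcal Y$ consist of the tuples whose $i$th component is $\Theta$-invariant and has the parity of $\varphi_i$ and of $\psi_i$, respectively. They parametrize the nearby projections that commute with $\Theta$ and $\Sigma$. They are the fixed spaces of a finite group that preserves $f$. So at a point of $\mathcal X_s\times\mathcal Y_s$, a partial derivative of $f$ vanishes as soon as it vanishes on the corresponding fixed space.

By \eqref{table}, $\sA\ge c$ and $\sC\ge0$. The kernel of $\sC$ in $\mathcal Y_s$ consists of the real multiples of
$$\kappa:=(0,0,0,p_-^P).$$
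Let $\mathcal X_1\subset\mathcal X_s$ consist of the tuples whose components contain only the angular momenta $\pm1$. Let $\mathcal Y_1\subset\mathcal Y_s$ consist of the tuples whose $i$th component contains only the angular momenta $m_i\pm1$, where $(m_i)=(0,0,0,1)$. By rotation invariance, $\sA,\sB,\sB^*,\sC$ and $\sR$ respect these spaces. We also use the same symbols for their $L^2$ closures. In this section norms are $L^2$ norms, and $\sB$ is uniformly bounded by \eqref{hardy}. Since $\kappa\perp\mathcal Y_1$, the operator $\sC$ is invertible on $\mathcal Y_1$. On $\mathcal X_1$ we define
$$\sS:=\sB^*\sC^{-1}\sB,\qquad q(u):=(u,\sA u)-(u,\sS u).$$
Completing the square in \eqref{f2} gives
\begin{equation}\label{qmin}
q(u)=f_2(u,-\sC^{-1}\sB u)=\min_{v\in\mathcal Y_s}f_2(u,v),\qquad u\in\mathcal X_1 .
\end{equation}

We shall look for a sequence that undergoes a complex conjugation after every two steps. Its linearization is governed by
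$$\mathcal L(\zeta):=\zeta\mathcal L_1+\mathcal L_0,\qquad\mathcal L_1(u,v):=(\sA\sR u,0),\qquad\mathcal L_0(u,v):=(\sB^*v,\sC v+\sB u),$$
acting from $\mathcal X_s\times\mathcal Y_s$ to its dual.

\begin{lem}\label{mode}
For large $\ell$ there are a real $\lambda$ with $0<|\lambda|<1$ and $u\in\mathcal X_1$ with components in $H^2$ such that
$$\mathcal L(\lambda)(u,-\sC^{-1}\sB u)=0,\qquad q(\sR u)>q(u).$$
\end{lem}

\begin{proof}
Put $\sT:=\sR\sA^{-1}$. The equation to be solved is $\sT\sS u=\lambda u$. We write $b\otimes b$ for the operator $u\mapsto(b,u)b$. By Lemma \ref{pair} and \eqref{hardy}, replacing $w^P$ or $w^Q$ by $w$ in the expressions below causes an error $O(\eta)$.

\noindent\textbf{Step 1.} Comparing types in Lemma \ref{pair}, we see that $\sC$ has two eigenvectors in $\mathcal Y_1$ with eigenvalues of order one, namely
$$y_0:=(0,p_-^P,0,0),\qquad y_1:=(0,0,0,a_e^P).$$
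The eigenvalues are $c_0=\beta+0.012+O(\eta)$ and $c_1=0.238-\beta+O(\eta)>0$. On the orthogonal complement of these vectors, $\sC\ge c/g$. By \eqref{far}, $\|\sB^*y_1\|=O(\eta)$. With $b:=\sB^*y_0$ we obtain
\begin{equation}\label{Ssplit}
\sS=c_0^{-1}b\otimes b+\sS_1,\qquad0\le\sS_1\le C\eta^2 .
\end{equation}
Likewise, $\sA$ has four eigenvectors in $\mathcal X_1$ with eigenvalues of order one,
$$\xi_\pm:=(0,p_\pm^Q,0,0),\qquad\xi'_\pm:=(0,0,p_\pm^Q,0),$$
and $\sA\ge c/g$ on their orthogonal complement. Let $\alpha_\pm$ be the eigenvalue of $\xi_\pm$; it has a positive limit as $\ell\to\infty$. We have $\sR\xi_\pm=\xi_\mp+O(\eta)$ and $\sR\xi'_\pm=\xi'_\mp+O(\eta)$.

The definition of $G$ gives the identity
\begin{equation}\label{swap}
G\big(\op w{s_2}+\op{s_2}w\big)s_2=-G_{s_2}w .
\end{equation}
From this with $w=p_-$, and from \eqref{far}, we get
\begin{equation}\label{bcoef}
(\xi_-,b)=-J_1+O(\eta),\qquad(\xi_+,b)=O(\eta),\qquad(\xi'_\pm,b)=O(\eta).
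\end{equation}
Since $\sT^*=\sA^{-1}\sR$, it follows that
\begin{equation}\label{Tb}
\sT b=-\frac{J_1}{\alpha_-}\xi_++O(\eta),\qquad\sT^*b=-\frac{J_1}{\alpha_+}\xi_++O(\eta),\qquad m:=(b,\sT b)=O(\eta).
\end{equation}

\noindent\textbf{Step 2.} We claim that $\sigma:=\|\sS_1^{1/2}\xi_+\|$ satisfies
\begin{equation}\label{sigma}
c\eta^{3/2}\le\sigma\le C\eta .
\end{equation}
The upper bound follows from \eqref{Ssplit}. For the lower bound, let $w_0:=G_{s_2}p_+-J_1p_+$. This function lies in $H^1$, is $\Theta$-invariant, has the type of $p_+$, and is orthogonal to $p_+$. It is not zero, because
$$\frac{G_{s_2}p_+}{p_+}=U[s_2^2]-\frac{s_2}{p_+}U[s_2p_+]$$
tends to $0$ at infinity along the $x_1$ axis. The tuple $y:=(0,(1-Q)w_0,0,0)$ lies in $\mathcal Y_1$ and is orthogonal to $y_0$ and $y_1$. We have $(y,\sC y)\le C/g$, and \eqref{swap} with $w=p_+$ gives $(y,\sB\xi_+)=-\|w_0\|^2+O(\eta)$. The Cauchy-Schwarz inequality on the orthogonal complement of $y_0$ and $y_1$ gives
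$$(y,\sB\xi_+)^2\le(y,\sC y)\,\sigma^2 .$$
Hence $\sigma^2\ge cg$, which proves \eqref{sigma}.

\noindent\textbf{Step 3.} Put $K:=J_1^2/(\alpha_+\alpha_-)$, and fix $c'>0$, independent of $\ell$, with $c_0c'^2<K/2$. For real $\lambda$ with $c'\sigma\le|\lambda|\le1/2$ we have $\|\sS_1\|/|\lambda|=O(\eta^{1/2})$. So we can define
$$u_\lambda:=(1-\lambda^{-1}\sT\sS_1)^{-1}\sT b=\sT b+O(\eta^{1/2}).$$
By \eqref{Ssplit}, $\sT\sS u_\lambda=\lambda u_\lambda$ holds if $(b,u_\lambda)=c_0\lambda$. The Neumann series gives
$$(b,u_\lambda)=m+\lambda^{-1}\Big(\sS_1^{1/2}\sT^*b,\ \big(1-\lambda^{-1}\sS_1^{1/2}\sT\sS_1^{1/2}\big)^{-1}\sS_1^{1/2}\sT b\Big).$$
By \eqref{Ssplit} and \eqref{Tb}, the vectors $\sS_1^{1/2}\sT b$ and $\sS_1^{1/2}\sT^*b$ equal $-(J_1/\alpha_-)\sS_1^{1/2}\xi_+$ and $-(J_1/\alpha_+)\sS_1^{1/2}\xi_+$ up to $O(\eta^2)$. By \eqref{sigma} this error is $O(\eta^{1/2}\sigma)$. The condition on $\lambda$ therefore reads
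$$c_0\lambda^2-m\lambda-\sigma^2\big(K+O(\eta^{1/2})\big)=0,$$
and the left-hand side is continuous in $\lambda$. Choose the sign of $\lambda$ so that $m\lambda\ge0$. The left-hand side is negative at $|\lambda|=c'\sigma$ and positive at $|\lambda|=1/2$, so it has a zero in between. For this $\lambda$ put $u:=-(\alpha_-/J_1)u_\lambda$. Then $u=\xi_++O(\eta^{1/2})$, and $u=\lambda^{-1}\sR\sA^{-1}\sS u$ has components in $H^2$.

\noindent\textbf{Step 4.} The operator $G(\overline Q-Q)$ is uniformly bounded on $L^2$, and $\overline Q-Q=\op{p_-}{p_-}-\op{p_+}{p_+}+O(\eta)$ in trace norm. Hence
$$(\sR u,\sA\sR u)-(u,\sA u)=\sum_i\langle u_i,G(\overline Q-Q)u_i\rangle=J_2+O(\eta^{1/2}).$$
By \eqref{Ssplit} and \eqref{bcoef},
$$(\sR u,\sS\sR u)-(u,\sS u)=J_1^2/c_0+O(\eta^{1/2}).$$
Thus $q(\sR u)-q(u)=J_2-J_1^2/c_0+O(\eta^{1/2})$. This is positive for large $\ell$, because $J_2>J_1$ and $\beta+0.012>J_1$.
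\end{proof}

Although $\sC$ has a kernel, the family $\mathcal L(\zeta)$ is invertible at most points. We extend it to the complexification of the real space $\mathcal X_s\times\mathcal Y_s$.

\begin{lem}\label{pencil}
For large $\ell$, the operator $\mathcal L(\zeta)$ is invertible for all $\zeta\ne0$ outside a discrete subset of $\mathbb C\setminus\{0\}$.
\end{lem}

\begin{proof}
For $\zeta\ne0$, $\mathcal L(\zeta)$ is the sum of the isomorphism $\zeta\sA\sR\oplus(\sC+\kappa\otimes\kappa)$ and a compact operator. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is enough to prove injectivity for one real $\zeta$.

Suppose that there is a nonzero kernel element $(u_n,v_n)$ for $\zeta=n$, for every $n\in\mathbb N$. Eliminating $u_n$ gives $n\sC v_n=\sB\sT\sB^*v_n$ with $v_n\ne0$, and we normalize $\|v_n\|=1$. Then $\sC v_n\to0$, so $v_n\to\pm\kappa$ along a subsequence. Since $(\kappa,\sC v_n)=0$, the vector $b':=\sB^*\kappa$ satisfies $(b',\sR\sA^{-1}b')=0$. By Lemma \ref{pair}(4), $\dot Q(\kappa)$ has a real kernel, so $\sR b'=b'$. As $\sA>0$, we conclude that $b'=0$.

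However, the part of the first component of $b'$ with angular momentum $-2$ equals
$$G(\op{p_-}{p_+})s_1=s_1U[p_-^2]-p_-U[p_-s_1]$$
up to $O(\eta)$. At $x=(t,0,0)$ with $t\to\infty$, the first term is $O(e^{-t})$. The second is asymptotic to a nonzero multiple of $t^{-1}e^{-t/2}$, because $p_-s_1$ has a nonzero dipole moment in the $x_1$ direction. Hence $b'\ne0$ for large $\ell$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
\noindent\textbf{Step 1.} By Lemma \ref{app}(2), condition (a) implies (b), with positive gaps at the cluster point. So assume (b). By Lemma \ref{app}(1), the cluster point is an Aufbau pair with energy $\mu$. Passing to a subsequence of fixed parity, we can name its components $P$ and $Q$ so that the following holds. If $D_k^\infty:=P$ for even $k$ and $D_k^\infty:=Q$ for odd $k$, then
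$$\delta_k:=\|D_k-D_k^\infty\|_2\quad\text{satisfies}\quad\liminf_{k\to\infty}(\delta_k+\delta_{k+1})=0 .$$
Choose $\rho>0$ so that Lemmas \ref{regular} and \ref{loj} apply within distance $\rho$ of $P$ and $Q$. Let $n>k\ge2$, and suppose that $\delta_i<\rho$ for $k\le i\le n$. Since $d_{n+1}\le e_k$, the two lemmas give
\begin{equation}\label{length}
\sum_{i=k+1}^n\|D_{i+1}-D_{i-1}\|_2\le C\sum_{i=k+1}^{n+1}d_i^{1/2}\le C(e_k^\theta+e_k^{1/2}).
\end{equation}
Choose $k$ so that $\delta_k$, $\delta_{k+1}$ and the right-hand side are less than $\rho/2$. Then \eqref{length} gives $\delta_{n+1}<\rho$, and by induction $\delta_i<\rho$ for all $i\ge k$. Hence \eqref{length} holds with $n=\infty$, and the even and the odd terms converge. Their limits must be $P$ and $Q$. By \eqref{length} and \eqref{rate}, $\delta_k\le C\omega_\theta(k)$ for all $k\ge1$. In case (a), \eqref{lip} gives $\liminf\gamma_k=\min\{\gamma(P),\gamma(Q)\}>0$.

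\noindent\textbf{Step 2.} Let $k\ge2$ be even; odd $k$ is treated in the same way. From $[F(D_{k-1}),D_k]=0$ and $[F(Q),P]=0$ we get
\begin{align*}
F(Q)(D_k-P)={}&(1-P)G(Q-D_{k-1})D_k\\
&+(D_k-P)F(D_{k-1})D_k+PF(Q)(D_k-P).
\end{align*}
The operators $F(D_{k-1})D_k$ and $PF(Q)$ are uniformly bounded. By \eqref{hardy} and the elliptic estimate,
$$\|\Lambda^2(D_k-P)\|_2\le C(\delta_k+\delta_{k-1})\le C\omega_\theta(k).$$
Fix an orthonormal basis $\Xi$ of $\Ran P$. For large $k$, apply $D_k$ to its elements and orthonormalize by the Gram-Schmidt process. The result is an orthonormal basis of $\Ran D_k$, so it has the form $A_k\Phi^k$ with $A_k$ unitary. It is within $C\omega_\theta(k)$ of $\Xi$ in $H^2$. For the remaining finitely many $k$ we take $A_k=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapfree}]
By Lemma \ref{app} and \eqref{lip}, the cluster points of $\{(D_{k-1},D_k)\}$ form a compact set of Aufbau pairs with energy $\mu$, and the sequence approaches this set. Cover it by finitely many of the neighborhoods given by Lemma \ref{loj}, and let $\theta$ be the smallest of the exponents. Then \eqref{lojseq} holds for all large $k$. Assertion (1) follows from \eqref{rate} and \eqref{basic}.

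For (2), let $k$ be large and suppose that $\nu_k:=\min\{\gamma_k,\gamma_{k+1}\}>0$. If $n>k$ and $\gamma_i\ge\nu_k/2$ for $k\le i\le n$, then \eqref{basic} and \eqref{rate} give
$$\sum_{i=k+1}^n\|D_{i+1}-D_{i-1}\|_2\le C\nu_k^{-1/2}e_k^\theta .$$
By \eqref{lip}, $\gamma_{n+1}\ge\nu_k-C_0\nu_k^{-1/2}e_k^\theta$, with $C_0$ independent of $k$ and $n$. If $\nu_k^{3/2}>2C_0e_k^\theta$ for one large $k$, induction gives $\gamma_i\ge\nu_k/2$ for all $i\ge k$. Otherwise $\nu_k\le Ce_k^{2\theta/3}\le C\omega_\theta(k)^{2/3}$ for all large $k$, and we enlarge $C$ to cover all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $\ell$ so large that Lemmas \ref{pair}, \ref{mode} and \ref{pencil} hold. Constants may now depend on $\ell$. Let $\lambda$ and $u$ be as in Lemma \ref{mode}, and put $w:=(u,-\sC^{-1}\sB u)$. Norms of tuples are $H^1$ norms.

\noindent\textbf{Step 1.} We look for small $w_k=(u_k,v_k)\in\mathcal X_s\times\mathcal Y_s$, $k\ge0$, with
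\begin{equation}\label{system}
(\partial_uf)(\sR u_{k+1},v_k)=0,\qquad(\partial_vf)(u_k,v_k)=0 .
\end{equation}
By \eqref{f2} this system has the form
$$\mathcal L_1w_{k+1}+\mathcal L_0w_k=\mathcal N(w_k,w_{k+1}),$$
where $\mathcal N$ is analytic and vanishes at $0$ together with its derivative. We solve it by the Lyapunov-Perron method.

By Lemma \ref{pencil} there is $\rho\in(\lambda^2,|\lambda|)$ such that $\mathcal L(\zeta)$ is invertible near the circle $|\zeta|=\rho$. The Laurent series $\mathcal L(\zeta)^{-1}=\sum_{n\in\mathbb Z}\Gamma_n\zeta^{-n}$ on this circle has real operators as coefficients, and
$$\sum_n\|\Gamma_n\|\rho^{-n}<\infty,\qquad\mathcal L_1\Gamma_{n+1}+\mathcal L_0\Gamma_n=\delta_{n0}I .$$
For small $\tau>0$ put $w_k=\tau\lambda^kw+\tilde w_k$. Since $\mathcal L(\lambda)w=0$, it is enough to solve
$$\tilde w_k=\sum_{i\ge0}\Gamma_{k-i}\,\mathcal N(w_i,w_{i+1}),\qquad k\ge0 .$$
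Give $\tilde w$ the norm $\sup_k\rho^{-k}\|\tilde w_k\|$. On the ball of radius $\tau$ we have $\|w_i\|\le C\tau|\lambda|^i$, and hence $\|\mathcal N(w_i,w_{i+1})\|\le C\tau^2\rho^i$. The right-hand side therefore has norm $O(\tau^2)$ and Lipschitz constant $O(\tau)$ on this ball. The contraction principle gives a solution of \eqref{system} with
\begin{equation}\label{asym}
w_k=\tau\lambda^k\big(w+O(\tau)\big)\quad\text{uniformly in }k\ge0 .
\end{equation}
Put $P_k:=P(u_k)$ and $Q_k:=Q(v_k)$. By \eqref{system} and the remarks following \eqref{grad} and at the start of Section \ref{seclin},
\begin{equation}\label{commute}
[F(P_k),Q_k]=0,\qquad[F(Q_k),\overline{P_{k+1}}]=0 .
\end{equation}

\noindent\textbf{Step 2.} We show that these invariant subspaces are the ones selected by the iteration. We use repeatedly that two commuting projections $\Pi,\Pi'$ with $\|(1-\Pi')\Pi\|<1$ satisfy $\Pi\le\Pi'$.

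Since $\gamma(Q)>0$, for small $\tau$ we have $\gamma(Q_k)\ge c$, and the unique element of $\mathcal A(Q_k)$ is close to $P$. It commutes with $\overline{P_{k+1}}$, which is also close to $P$. Hence
\begin{equation}\label{auf1}
\mathcal A(Q_k)=\{\overline{P_{k+1}}\}.
\end{equation}

The fourth and fifth eigenvalues of $F(P)$ coincide and are separated from the others. Let $\Pi_k^3$ and $\Pi_k^5$ be the spectral projections of $F(P_k)$ for its lowest three and lowest five eigenvalues. By \eqref{commute}, $\Pi_k^3\le Q_k\le\Pi_k^5$. Therefore
$$Q_k':=\Pi_k^3+\Pi_k^5-Q_k$$
belongs to $\mathcal P$ and commutes with $F(P_k)$. Of the fourth and fifth eigenvalues of $F(P_k)$, one is occupied in $Q_k$ and the other in $Q_k'$. Their difference is
$$\Tr F(P_k)(Q_k'-Q_k)=E(P_k,Q_k')-E(P_k,Q_k).$$
If $(P_k,Q_k)$ is replaced by $(P,Q)$, the formula for $Q_k'$ gives $\overline Q$, by Lemma \ref{pair}(4). The spectral projections are Lipschitz and commute with $\Theta$ and $\Sigma$. Hence $\overline{Q_k'}=Q(v_k')$ with $v_k'\in\mathcal Y_s$ and $\|v_k'\|\le C\tau|\lambda|^k$. Write $v_k'=\tau\lambda^k\hat v_k$, so that $\hat v_k$ is bounded. Since $E$ is invariant under conjugation of both arguments, \eqref{f2}, \eqref{asym} and \eqref{qmin} give
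\begin{align*}
E(P_k,Q_k')-E(P_k,Q_k)&=f(\sR u_k,v_k')-f(u_k,v_k)\\
&=\tau^2\lambda^{2k}\big(f_2(\sR u,\hat v_k)-q(u)+O(\tau)\big)\\
&\ge\tau^2\lambda^{2k}\big(q(\sR u)-q(u)+O(\tau)\big).
\end{align*}
By Lemma \ref{mode} this is positive for all $k$ if $\tau$ is small. So $Q_k$ occupies the lower of the two eigenvalues, and
\begin{equation}\label{auf2}
\mathcal A(P_k)=\{Q_k\},\qquad c\tau^2\lambda^{2k}\le\gamma(P_k)\le C\tau^2\lambda^{2k}.
\end{equation}

\noindent\textbf{Step 3.} Complex conjugation preserves the gap and the relation $D'\in\mathcal A(D)$. By \eqref{auf1} and \eqref{auf2},
$$P_0,\ Q_0,\ \overline{P_1},\ \overline{Q_1},\ P_2,\ Q_2,\ \overline{P_3},\ \overline{Q_3},\ \dots$$
is a well posed SCF sequence, and its gaps satisfy the stated bounds with $\vartheta=\lambda^2$. By \eqref{asym}, $P_k\to P=\overline P$ and $Q_k\to Q$, which gives the three limits. Since $p_+^P\perp p_-^P$, we have $\|Q-\overline Q\|_2=\sqrt2$. Finally we discard the first four terms and undo the dilation. The new initial orbitals are eigenfunctions of a Fock operator with negative eigenvalues. They lie in $H^2$, and $|x|\varphi_i^0\in L^2$ by Lemma \ref{moment}.
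\end{proof}

\end{document}
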